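# Finite constructions of images and the limits of finite replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rijke constructs the image of a map from a small type to a locally small type as the colimit of an infinite sequence of joins. We show that the propositional truncation of A is an identity type in a single join A ∗ K, for a fixed finite complex K. When the codomain is a locally small set, we obtain the small image from a fixed finite number of pushouts. No finite construction exists when the codomain may be a 1-type. Consequently, n-truncation is obtainable from finite limits and finite colimits exactly when n ≤ 0.

## 1. Known results and new results

We use two type theories.

- **T₀** has 0, 1, Σ, Π, identity types, function extensionality, and pushouts with descent. Descent says that a family over a pushout can be specified by families over its two pieces and gluing equivalences. There is no universe. This is the theory considered by Sattler and Wärn [SW].
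- **T₁** is Rijke's theory [R]. It has global function extensionality and a univalent universe containing ℕ and closed under graph quotients. Its small types satisfy the rules of T₀.

A type is *locally small* if its identity types are equivalent to small types.

**Known results.** The main theorem of [R, Theorem 4.6], now called *replacement*, says that f : A → X has a small image if A is small and X is locally small. The image is the sequential colimit of the join powers of f. Van Doorn [vD] and Kraus [Kr] had earlier constructed propositional truncation by other sequential colimits, and Boulier [Bo] had treated images similarly.

Christensen [Ch, Proposition 2.2] iterated replacement to cover (n−1)-connected maps into (n+1)-locally small types. Rasekh [Ra] adapted the join construction to elementary ∞-toposes. Rose, and then Sattler and Wärn [SW], showed that ℕ need not be assumed.

All these constructions of images use an infinite sequence of types defined by recursion into a universe. The alternative, impredicative constructions require resizing or a subobject classifier.

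**New results.** A *finite expression* is a type built from 0, 1 and the input by a fixed finite number of Σ-types, identity types and pushouts. Coproducts and graph quotients are finite expressions.

**Theorem A (one join suffices).** There is a finite 2-complex K with a loop a such that, in T₀, for every type A the identity type

$$T(A):=\big(\mathrm{ap}_{\mathrm{inr}}(a)=\mathrm{refl}\big),\qquad \mathrm{inr}:K\to A*K,$$

is the propositional truncation of A. Hence every f : A → X has an image, namely $\sum_{x:X}T(\mathrm{fib}_f(x))$.

**Theorem B (finite replacement).** Work in T₁. Let f : A → X, with A small and X locally small. Suppose that X is a set or, more generally, has a map to a small type whose fibres are sets. Then the image of f is equivalent to a small type given by a finite expression. Apart from the fixed complex K, the expression uses one graph quotient, one coproduct and seven further pushouts. Set truncations and set quotients are also given by finite expressions.

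To state sharpness, work with ordinary spaces. Let 𝒮₀ be the class of discrete spaces. Let $\mathcal S_{k+1}$ consist of the homotopy pushouts $U\sqcup_WV$ and pullbacks $U\times_WV$ with $U,V\in\mathcal S_k$ and **W arbitrary**. A map is *n-connected* if its fibres are.

**Theorem C (sharpness).** There is a countable group Γ such that:

1. If $Z\in\mathcal S_k$ and Z → BΓ is n-connected, then $n<2^k$. In particular, BΓ lies in no $\mathcal S_k$.
2. For every j there is a $(2^j-2)$-connected map Z → BΓ with $Z\in\mathcal S_{2j}$.

Since BΓ is the image of 1 → BΓ, Theorem B cannot extend to 1-types. For this map, the optimal depth of an n-connected approximation to the image is Θ(log n).

**Corollary D.**

1. Every ∞-category with finite limits and with universal finite colimits satisfying descent has pullback-stable images.
2. The functor $\tau_{\le n}$ on spaces lies in the closure of the identity functor under finite limits and finite colimits if and only if n ≤ 0.
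3. Let 𝒞 be any full subcategory of an ∞-topos closed under finite limits and finite colimits. If X is 0-truncated and f : A → X satisfies $A,\ A\times_XA\in\mathcal C$, then im f ∈ 𝒞.

Part 3 is replacement for sets without the closure under sequential colimits that the join construction needs.

Theorem B improves the construction and the closure hypothesis. It does not enlarge the class of types known to be small in T₁. Its proof uses Rijke's truncations to verify the formula, although the formula does not contain them. I do not know whether set quotients exist in T₀.

## 2. Proof of Theorem A

This section takes place in T₀. We write $\mathrm{Map}_*$ for pointed maps and 1 for a trivial loop. The first two lemmas are known; see Buchholtz, de Jong and Rijke [BJR]. We prove them to show that no universe or truncation is needed.

**Lemma 1.** Let B and C be pointed. If $\mathrm{Map}_*(C,\Omega\mathrm{Map}_*(B,Z))$ is contractible for every pointed Z, then B ∗ C is contractible.

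*Proof.* For a type Z and f : B → Z, put $E_f=\sum_{z:Z}\prod_{b:B}f(b)=z$. Then

$$(B*C\to Z)\simeq\sum_f(C\to E_f),\qquad Z\simeq\sum_fE_f .$$

Evaluation at inr(c₀) corresponds to evaluation at c₀. Its fibre over z is therefore $\mathrm{Map}_*(C,E_{\mathrm{const}_z})$. Contracting the endpoint together with the path at b₀ gives pointed equivalences

$$E_{\mathrm{const}_z}\simeq\mathrm{Map}_*(B,\Omega(Z,z))\simeq\Omega\mathrm{Map}_*(B,(Z,z)).$$

By hypothesis, evaluation (B ∗ C → Z) → Z is thus an equivalence. Taking Z = B ∗ C shows that the identity equals a constant map. ∎

Let K be Hatcher's complex [H, Example 2.38]. It has a point k₀, loops a and b, and two 2-cells imposing

$$a^5=b^3,\qquad b^3=(ab)^2.$$

It is built from 0 and 1 by finitely many pushouts.

**Lemma 2.**

1. $\mathrm{Map}_*(K,\Omega Z)$ is contractible for every pointed Z.
2. There is a family E over K with E(k₀) ≃ {1,…,5} in which transport along a sends 1 to 2.

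*Proof.* (1) The type in question is

$$\sum_{x,y:\Omega^2Z}(x^5=y^3)\times(y^3=(xy)^2).$$

By Eckmann–Hilton and cancellation, the last factor is equivalent to y = x². Contracting y leaves $\sum_x(x^5=x^6)\simeq\sum_x(1=x)$, which is contractible.

(2) Let α = (1 2 3 4 5) and β = (2 5 4). Then α⁵ = β³ = id and αβ = (1 2)(3 4). Descent gives a family over S¹ ∨ S¹ with monodromies α and β. It is trivial over both attaching circles, so it extends to K by descent. ∎

*Proof of Theorem A.*

**Step 1: A → isContr(T(A)).** Given a point of A, Lemmas 1 and 2(1) make A ∗ K contractible. Its iterated identity types are then contractible. In particular, we have a map A → T(A).

**Step 2: if P is a proposition and A → P, then T(A) → P.** Define a family D over A ∗ K by descent:

$$D(\mathrm{inl}\,x)\simeq1,\qquad D(\mathrm{inr}\,k)\simeq P*E(k).$$

For the gluing equivalence at (x,k), note that x : A makes P contractible, and hence makes P ∗ E(k) contractible.

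Transport in D along $\mathrm{ap}_{\mathrm{inr}}(a)$ sends inr(1) to inr(2). An element of T(A) therefore gives a path

$$\mathrm{inr}(1)=\mathrm{inr}(2)\quad\text{in }P*\{1,\dots,5\}.$$

Define a second family over this last join. Its fibre is the unit type over each inl(p) and over inr(1), and is P over inr(2),…,inr(5). The gluing equivalences exist because P is contractible given p : P. Transport along the displayed path produces an element of P.

**Step 3: T(A) is a proposition.** Apply Step 2 with P = isContr(T(A)), using Step 1. This gives T(A) → isContr(T(A)), so T(A) is a proposition.

Thus T(A) is the propositional truncation of A. For an embedding g into X, a factorization of f through g is an element of $\prod_x(\mathrm{fib}_f(x)\to\mathrm{fib}_g(x))$. The universal property of the image follows fibrewise. ∎

## 3. Proof of Theorem B

We now work in T₁, with types small unless stated otherwise. We will replace each component of a type B by a 2-torsion type, and separately by a 3-torsion type. The join of two such types is contractible, so a componentwise join gives ‖B‖₀. Whitehead's principle is unavailable, so we prove contractibility without homology.

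### 3.1 The formula

For a pointed type Z and ℓ ∈ {2,3}, let

$$F_\ell(Z):=\sum_{p:\Omega Z}(p^\ell=1).$$

Let $\partial:\Omega^2Z\to F_\ell(Z)$ be the pointed map s ↦ (1,s), and put $d_\ell=\Omega\partial$.

For a type B, let $Z_B=\mathrm{Susp}^3(B+1)$, where B + 1 is pointed at the added point. Let $\eta:B\to\Omega^3Z_B$ be the restriction of the loop–suspension unit. Put

$$Y_\ell:=\Omega F_\ell(Z_B),\qquad e_\ell:=d_\ell\circ\eta:B\to Y_\ell .$$

Using Theorem A, form three images and one pushout:

$$I_\ell:=\mathrm{im}(e_\ell),\qquad I:=\mathrm{im}\big((e_2,e_3):B\to Y_2\times Y_3\big),\qquad Q(B):=I_2\sqcup_I I_3 .$$

This uses one coproduct, three suspensions, three families of joins with K, and one last pushout.

**Proposition 3.** The map B → Q(B) is the set truncation of B.

We use two standard facts.

**(EH)** Let H be a loop space, or a type of endomaps under composition, and let $\mu_m(u)=u^m$. By Eckmann–Hilton, $\Omega\mu_m$ is homotopic to $p\mapsto p^m$ on loops at the unit.

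**(Fib)** Identity types in a fibre of g are fibres of $\mathrm{ap}_g$. Hence, if $\mathrm{ap}_g$ is an equivalence on loops at u, then any point (u,h) of a fibre of g has contractible loop space. Also, if g is pointed and its fibre over the base point is contractible, then Ωg is an equivalence.

### 3.2 Joins of types with coprime exponents

A loop space *has exponent m* if we have an element of $\prod_p(p^m=1)$.

**Lemma 4.** The type $\Omega F_\ell(Z)$ has exponent ℓ². Moreover, if $d_\ell(t)=1$, then $t=s^\ell$ for some s : Ω³Z.

*Proof.* The long fibre sequence of $\mu_\ell:\Omega Z\to\Omega Z$ [UF, §8.4] contains

$$\Omega^3Z\longrightarrow\Omega^3Z\xrightarrow{d_\ell}\Omega F_\ell(Z)\xrightarrow{i}\Omega^2Z\longrightarrow\Omega^2Z,$$

where i = Ωpr₁. Up to inversion, the outer maps are $\Omega^2\mu_\ell$ and $\Omega\mu_\ell$. Both are ℓ-th power maps by (EH). For the first, looping the homotopy in (EH) introduces at most a conjugation, which is trivial in Ω³Z. The second assertion follows.

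The maps i and $d_\ell$ are loop maps, so they preserve powers. For any y we have $i(y^\ell)=i(y)^\ell=1$. The fibre sequence then supplies t with $y^\ell=d_\ell(t)$. Therefore $y^{\ell^2}=d_\ell(t^\ell)=1$. No truncation was used, so this defines the required dependent function. ∎

The next lemma is related to localization at degree maps [CORS], but needs no localization functor.

**Lemma 5.** Let C be the component of 1 in a loop space of exponent m. Let Y be a pointed type such that $p\mapsto p^m$ is an equivalence on ΩY. Then $\mathrm{Map}_*(C,Y)$ is contractible.

*Proof.* Since C is connected, we may replace Y by its base component. The m-th power map is then an equivalence on every loop space of Y. By function extensionality, the same holds for

$$V:=(C\to Y),\qquad H:=(V\to V).$$

Define ρ : C → H by ρ(c)(φ)(x) = φ(c·x). Then ρ(1) = id. The exponent gives paths $h_c:\rho(c)^m=\mathrm{id}$ for all c. Thus ρ lifts to

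$$\tilde\rho:C\to\sum_{u:H}(u^m=\mathrm{id}),\qquad c\mapsto(\rho(c),h_c).$$

By (EH), $\mathrm{ap}_{\mu_m}$ is an equivalence on loops at id, hence on loops at ρ(1). By (Fib), the type $\tilde\rho(1)=\tilde\rho(1)$ is contractible. Contractibility is a proposition and C is connected, so $\tilde\rho(1)=\tilde\rho(c)$ is contractible for every c.

Project the centres of contraction to H, then evaluate at φ and x = 1. This gives

$$\prod_{\varphi:V}\prod_{c:C}\varphi(1)=\varphi(c).$$

So evaluation at 1 is an equivalence V → Y, with the constant-function map as inverse. Its fibre $\mathrm{Map}_*(C,Y)$ is contractible. ∎

**Lemma 6.** If C₂ and C₃ are components of given points in loop spaces of exponents 4 and 9 respectively, then C₂ ∗ C₃ is contractible.

*Proof.* By translation, assume both are components of 1. Let Z be pointed and put $W=\mathrm{Map}_*(C_3,Z)$.

We have $F_2(-)\simeq\mathrm{Map}_*(M,-)$, where M is the cofibre of the degree-2 map of S¹. Exchanging arguments gives

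$$F_2(W)\simeq\mathrm{Map}_*(C_3,F_2(Z)).$$

By Lemma 4, p⁹ = p for all p : ΩF₂(Z). Lemma 5 with m = 9 therefore shows that F₂(W) is contractible.

By (Fib) and (EH), squaring is an equivalence on Ω²W, and hence so is the fourth power. Lemma 5 with m = 4 and Y = ΩW shows that $\mathrm{Map}_*(C_2,\Omega W)$ is contractible. Apply Lemma 1 and the symmetry of the join. ∎

### 3.3 Separating the components

For a set S, let $G_\ell(S)$ be the set of lists over S modulo two moves and their inverses: swapping adjacent letters, and deleting ℓ adjacent equal letters. This is an abelian group of exponent ℓ. The next fact is standard constructive algebra (compare [MRR]).

**Lemma 7.** The map $S\to G_\ell(S)$ is injective.

*Proof.* Suppose [s] = [s′], and let P be the proposition s = s′. To prove P, we may assume a finite chain of moves from [s] to [s′].

For every type R we have ((R + (R → P)) → P) → P. So for each of the finitely many letter occurrences x in the chain, we may assume either s = x or (s = x) → P. Give the occurrence weight 1 in the first case and weight 0 in the second.

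If the initial letter has weight 0, or the final letter has weight 1, then P holds. It also holds if a move identifies two occurrences of different weights. These are finitely many decidable conditions on the weights. If none holds, every move preserves the total weight modulo ℓ. Then 1 ≡ 0 (mod ℓ), a contradiction. ∎

**Lemma 8.** If $\|e_\ell(b)=e_\ell(b')\|$, then ‖b = b′‖.

*Proof.* The goal is a proposition, so assume $e_\ell(b)=e_\ell(b')$. By Lemma 4, $\eta(b)\eta(b')^{-1}=s^\ell$ for some s.

Let $G=G_\ell(\|B\|_0)$. There is a pointed type K(G,3) with Ω³K(G,3) ≅ G as groups [LF]. It exists in T₁ because [R] supplies K(G,1), as a Rezk completion, and all truncations.

Transpose the map B → G, b ↦ [|b|], to a pointed map $u:Z_B\to K(G,3)$. Applying the homomorphism Ω³u gives

$$[|b|]-[|b'|]=\ell\cdot\Omega^3u(s)=0.$$

Lemma 7 gives |b| = |b′|. ∎

### 3.4 Conclusion

*Proof of Proposition 3.* The maps from B to I₂, I₃ and I are surjective. By Lemma 8 they reflect mere equality, so they induce equivalences on set truncations. The span I₂ ← I → I₃ therefore lies over ‖B‖₀. This gives a map Q(B) → ‖B‖₀ under B.

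It suffices to show that its fibre over each |b| is contractible. The fibre of $I_\ell$ over |b| is the component $C_\ell$ of $e_\ell(b)$ in $Y_\ell$. The fibre of I is the component of (e₂(b),e₃(b)) in Y₂ × Y₃, which is C₂ × C₃. The maps between these fibres are the projections.

By the flattening lemma, the fibre of Q(B) is C₂ ∗ C₃. It is contractible by Lemmas 4 and 6. ∎

*Proof of Theorem B.* Proposition 3 covers set truncation. A set quotient is the set truncation of the corresponding graph quotient.

Let X be a locally small set. Let B be the graph quotient of the small relation on A equivalent to f(x) = f(x′). The map f induces a surjection from ‖B‖₀ to the set im f. It is injective, since A → B is surjective and points with the same value under f are joined by an edge. Hence im f ≃ Q(B).

More generally, let p : X → D have set fibres, with D small. For each d : D we obtain a map $f_d:\mathrm{fib}_{pf}(d)\to\mathrm{fib}_p(d)$ from a small type to a locally small set. If $B_d$ is the associated graph quotient, then

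$$\mathrm{im}f\simeq\sum_{d:D}\mathrm{im}f_d\simeq\sum_{d:D}Q(B_d).\qquad∎$$

## 4. Proof of Theorem C

We work classically, with spaces of CW homotopy type. The *amenable category* c(Z) is the least size of an open cover of Z whose members U all have amenable image π₁(U,u) → π₁(Z,u) at every base point. It is a homotopy invariant. We use three published facts, collected in [CLM, §§2–3].

- **(a)** If Z′ → Z has amenable kernel on π₁ at every base point, then c(Z′) ≤ c(Z).
- **(b)** For nonempty U and V, c(U × V) ≤ c(U) + c(V) − 1. The normality hypothesis in [CLM] is met by choosing metrizable models, and disconnected spaces are treated componentwise.
- **(c)** (Gromov [G].) A closed connected oriented manifold M of positive simplicial volume has c(M) = dim M + 1. Products of closed oriented hyperbolic surfaces have positive simplicial volume.

**Lemma 9.** If $Z\in\mathcal S_k$, then $c(Z)\le2^k$.

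*Proof.* Discrete spaces have c ≤ 1. It suffices to show that both operations give c ≤ c(U) + c(V).

The double mapping cylinder $U\sqcup_WV$ is covered by two open sets, homotopy equivalent to U and V. Take the union of their amenable covers. This is an amenable cover because quotients of amenable groups are amenable.

The fibres of $U\times_WV\to U\times V$ are path spaces of W, whose components have abelian fundamental groups. The kernels on π₁ are therefore abelian. Apply (a) and (b). ∎

*Proof of Theorem C.* Let N be the closed oriented surface of genus 2, and let $\Gamma=\bigoplus_{\mathbb N}\pi_1(N)$.

(1) We may assume n ≥ 1. Put r = ⌊(n+1)/2⌋. The inclusion of the first r factors gives a π₁-injective map Nʳ → BΓ. Since dim Nʳ ≤ n+1 and the fibres of Z → BΓ are n-connected, this map lifts to Z. The lift is also π₁-injective. By (c), (a) and Lemma 9,

$$n+1\le2r+1=c(N^r)\le c(Z)\le2^k.$$

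Applying this to the identity of BΓ, for all n, shows that BΓ lies in no $\mathcal S_k$.

(2) Let f₀ be 1 → BΓ, and let $f_{j+1}=f_j*f_j$. Each step uses one pullback and one pushout, so the domain $Z_j$ of $f_j$ lies in $\mathcal S_{2j}$. Fibres of a join of maps are joins of fibres [R, §2]. The fibre of $f_j$ is thus the $2^j$-fold join of the nonempty set Γ, which is $(2^j-2)$-connected. ∎

To see that this rules out finite expressions, interpret them in spaces. Forming a Σ-type leaves the total space unchanged. Identity types and substitutions give pullbacks of total spaces, and pushouts give pushouts. A finite expression with discrete inputs therefore lies in some $\mathcal S_k$. Since W was arbitrary, this remains true if the expression uses identity types of X = BΓ.

Thus no finite expression gives the small image of 1 → BΓ. The same holds for the Rezk completion of the one-object groupoid Γ.

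## 5. Proof of Corollary D

**(1)** Here an image means a least subobject through which the map factors. We adapt Theorem A to avoid Π-types. Passing to a slice, assume the map is A → 1, and write K also for the finite colimit K ⊗ 1.

By Lemma 2(1), Map(K,L) ≃ L whenever the space L is empty or a loop space. Applied to path spaces in mapping spaces, this shows that $J\to J^K$ is a monomorphism for every object J. The cotensor $J^K$ is a finite limit.

Take J = A ∗ K, and let T′ be the fibre of $J\to J^K$ over inr. Then T′ is a subobject of 1, and its construction commutes with base change.

Suppose A has a global point. For each object W, the map Map(1,W) → Map(A,W) has a retraction, so each fibre L is empty or a loop space. The corresponding fibre of Map(J,W) → Map(A,W) is Map(K,L) ≃ L. Hence J ≃ 1 and T′ ≃ 1. For general A, base change to A therefore gives a map A → T′.

Now suppose A maps to a subobject P of 1. After base change to T′, the map inr is constant, so the image of the loop a is trivial. Step 2 of Theorem A uses only finite limits, finite colimits and descent. It therefore gives T′ → P. Thus T′ is the image.

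**(2)** Let ℱ be the closure in question. By the formula in (1), ℱ is closed under images. So it contains $\tau_{\le-1}$, as well as the terminal functor $\tau_{\le-2}$. All maps in §3.1 are natural in B, so Q ∈ ℱ. Proposition 3, read in spaces, gives $Q\simeq\tau_{\le0}$.

Conversely, every functor in ℱ preserves $\bigcup_k\mathcal S_k$. For n ≥ 1, choose j with $2^j-2\ge n$. Then $\tau_{\le n}Z_j\simeq B\Gamma$, so $\tau_{\le n}\notin\mathcal F$ by Theorem C.

**(3)** Let ℰ be the ∞-topos and let B ∈ 𝒞. The functor $L\mapsto B^L$ on finite spaces extends to a left exact, colimit-preserving functor

$$\mathrm{Fun}(\mathrm{Spaces}^{\mathrm{fin}},\mathrm{Spaces})\to\mathcal E$$

that sends the inclusion to B [L, 6.1.5.2]. Such functors commute with truncation [L, 5.5.6.28]. By (2), $\tau_{\le0}B\in\mathcal C$.

Take B to be the coequalizer of $A\times_XA\rightrightarrows A$. The image of f is the colimit of its Čech nerve and is 0-truncated, so it is $\tau_{\le0}B$. ∎

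## References

- [BJR] U. Buchholtz, T. de Jong, E. Rijke, *Epimorphisms and acyclic types in univalent foundations*, arXiv:2401.14106.
- [Bo] S. Boulier, *Colimits in HoTT*, Homotopy Type Theory blog, 2016.
- [Ch] J. D. Christensen, *Non-accessible localizations*, arXiv:2109.06670.
- [CLM] P. Capovilla, C. Löh, M. Moraschini, *Amenable category and complexity*, arXiv:2012.00612.
- [CORS] J. D. Christensen, M. Opie, E. Rijke, L. Scoccola, *Localization in homotopy type theory*, Higher Structures 4 (2020).
- [G] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982).
- [H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- [Kr] N. Kraus, *Constructions with non-recursive higher inductive types*, LICS 2016.
- [L] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [LF] D. Licata, E. Finster, *Eilenberg–MacLane spaces in homotopy type theory*, CSL–LICS 2014.
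- [MRR] R. Mines, F. Richman, W. Ruitenburg, *A Course in Constructive Algebra*, Springer, 1988.
- [R] E. Rijke, *The join construction*, arXiv:1701.07538.
- [Ra] N. Rasekh, *An elementary approach to truncations*, arXiv:1812.10527.
- [SW] C. Sattler, D. Wärn, *Natural numbers from integers*, LICS 2024, arXiv:2405.18388.
- [UF] The Univalent Foundations Program, *Homotopy Type Theory*, 2013.
- [vD] F. van Doorn, *Constructing the propositional truncation using non-recursive HITs*, CPP 2016.
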